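# Arbitrarily large forcings that preserve an extendible cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg showed that if there is a proper class of indestructibly $\Sigma_2$-correct cardinals, then an extendible cardinal $\kappa$ is preserved by a forcing of size $\kappa$ that is not equivalent to a small forcing. Under the same hypothesis we show that there is no bound on the size of such forcings. One can preserve extendibility while making $2^\kappa$ arbitrarily large, or while turning any larger inaccessible into $\kappa^+$. After one fixed forcing of size at most $\kappa$, extendibility can be restored after every $\kappa$-directed closed forcing. We also obtain the hypothesis from a single extendible cardinal, and we show that our examples attain the largest possible distance between the universe and its mantle.

## 1. Introduction

A *ground* is an inner model $W$ of ZFC of which $V$ is a set forcing extension. It is a *$\kappa$-ground* if the forcing can be taken to have size less than $\kappa$. The *mantle* $\mathbb M$ is the intersection of all grounds [FHR]. A cardinal $\lambda$ is *indestructibly $\Sigma_2$-correct* if $V_\lambda\prec_{\Sigma_2}V[H]$ for every $\lambda$-directed closed set forcing extension $V[H]$.

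### Previous results

Usuba [U2] proved that if $\kappa$ is extendible, then $\mathbb M$ is a ground and is the intersection of the $\kappa$-grounds. He asked whether $\mathbb M$ must itself be a $\kappa$-ground. Equivalently, must every set forcing after which $\kappa$ is extendible be essentially of size less than $\kappa$? Bagaria, Hamkins, Tsaprounis and Usuba [BHTU] had shown that every nontrivial strategically ${<}\kappa$-closed set forcing destroys the extendibility of $\kappa$.

Goldberg [G1] showed that Usuba's question is independent. His main theorem assumes a proper class of indestructibly $\Sigma_2$-correct cardinals. It gives a $\kappa$-cc Easton product of size $\kappa$ that preserves the extendibility of $\kappa$ and is not equivalent to a small forcing. He forces this hypothesis, preserving extendibility, from a proper class of inaccessible $\Sigma_2$-correct cardinals, and leaves open whether these extra cardinals are needed.

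The journal version of his paper is [G2]. I have not had access to its full text, so the comparisons here are with [G1].

### New results

The main results are Theorems A and B. Their hypothesis is the same as Goldberg's.

**Theorem A.** *Assume that there is a proper class of indestructibly $\Sigma_2$-correct cardinals, and let $\kappa$ be extendible.*

1. *For every cardinal $\theta$ with $\operatorname{cf}\theta\ge\kappa$ there is a cofinality-preserving $\kappa^+$-cc poset of size $\theta$ such that for every generic $G$:*
   - *$\kappa$ is extendible in $V[G]$;*
   - *$V[G]$ is not an extension of $V$ by any poset of size less than $\theta$, nor by any $\kappa$-cc poset;*
   - *if $\theta^\kappa=\theta$, then $2^\kappa=\theta$ in $V[G]$.*
2. *For every inaccessible $\lambda>\kappa$ there is a poset forcing that $\kappa$ is extendible and $\kappa^+=\lambda$.*

**Theorem B.** *Under the same hypotheses there is a $\kappa$-cc poset $\mathbb P\subseteq V_\kappa$ such that the following hold for every generic $G_0\subseteq\mathbb P$.*

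1. *$\kappa$ is extendible in $V[G_0]$.*
2. *Let $V[G_0][H]$ be any extension of $V[G_0]$ by $\kappa$-directed closed, or just strategically ${<}\kappa$-closed, set forcing. Then $\kappa$ is extendible in some further set forcing extension that has the same ${<}\kappa$-sequences of ordinals as $V[G_0]$.*

In particular, strategic closure cannot be weakened to ${<}\kappa$-distributivity in the theorem of [BHTU].

The next theorem removes Goldberg's additional large cardinals.

**Theorem C.** *If there is an extendible cardinal, then there is a definable class forcing that preserves ZFC and all extendible cardinals, and forces that there is a proper class of indestructibly $\Sigma_2$-correct cardinals.*

Finally, the following ZFC bound shows that Theorem A is sharp. Its proof adapts an ultrapower argument of Schindler [Sc], and I claim no priority for the bound itself.

**Theorem D.** *If $\kappa$ is extendible and $W$ is a ground, then $V$ is an extension of $W$ by a poset that is $(\kappa^+)^V$-cc in $W$ and has size at most $2^\kappa$ in $V$.*

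By Theorem A(1), "at most $2^\kappa$" cannot be replaced by "less than $2^\kappa$", and the chain condition cannot be improved to $\kappa$-cc. By Theorem A(2), $(\kappa^+)^V$ cannot be replaced by $(\kappa^+)^W$.

In the extensions of Theorem A the mantle is exactly $V$ (Lemma 2.2). An extendible cardinal has measurable cardinals above it. So Theorems A and C give the following.

**Corollary.** *Each of these statements is equiconsistent with the existence of an extendible cardinal.*

- *$\kappa$ is extendible, and $V$ is not an extension of $\mathbb M$ by a forcing of size less than $2^\kappa$.*
- *$\kappa$ is extendible, and $\kappa^+$ is measurable in $\mathbb M$.*

### Method

From Goldberg we take the idea of combining indestructible correctness with a factorization $j(\mathbb R)\simeq\mathbb R\times\mathbb T$, where $\mathbb T$ is highly closed in the ground model. To force at $\kappa$ itself, we also need a master condition in $\mathbb T$. Products supply the factorization and iterations supply master conditions. Section 3 constructs an iteration that supplies both. Its conditions are names, as in Laver's term forcing and Mitchell's forcing, but each name carries a movable cut point.

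We also use Laver functions [L, C], Silver's master conditions and Hamkins's lottery sums [H1].

## 2. Preliminaries

Posets are preorders with a greatest element. A poset is *$\mu$-directed closed* if each directed subset of size less than $\mu$ has a lower bound. This property passes to the cone below any condition. Strategic ${<}\kappa$-closure refers to the game of length $\kappa$, as in [BHTU].

A *projection* is an order-preserving map $\pi$ with $\pi(1)=1$ such that, whenever $q\le\pi(p)$, some $p'\le p$ has $\pi(p')\le q$. Generic filters project to generic filters. Every generic for the target is the projection of a generic obtained by further set forcing.

For $\lambda>\kappa$, let $\operatorname{Ext}(\kappa,\lambda)$ say that there is an elementary $j:V_\lambda\to V_{\lambda'}$ with critical point $\kappa$ and $j(\kappa)>\lambda$. This statement is $\Sigma_2$, and $\kappa$ is extendible if it holds for all $\lambda>\kappa$. A *$\kappa$-embedding* is an elementary $j:V_\zeta\to V_{\zeta'}$ with $\zeta,\zeta'$ inaccessible, critical point $\kappa$, and $j(\kappa)>\zeta$.

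An extendible $\kappa$ is supercompact, $\Sigma_2$-correct and a limit of supercompact cardinals, and there is a proper class of measurables above it [K, §§22–23]. By restricting larger embeddings, we get a $\kappa$-embedding with domain $V_\zeta$ for every inaccessible $\zeta>\kappa$.

We use the following standard facts [J].

- **(F1)** Let $\eta$ be inaccessible. Forcing with a poset in $V_\eta$ keeps $\eta$ inaccessible and gives $V[G]_\eta=V_\eta[G]$. Forcing with an $\eta$-directed closed poset keeps $\eta$ inaccessible and does not change $V_\eta$.
- **(F2)** (Easton) Let $\nu$ be regular and uncountable, $\mathbb P$ be $\nu$-cc, and $\mathbb T$ be $\nu$-directed closed. Every ${<}\nu$-sequence of ordinals added by $\mathbb P\times\mathbb T$ is added by $\mathbb P$.
- **(F3)** (Silver) Let $j:V_\zeta\to V_{\zeta'}$ be a $\kappa$-embedding. If $G,G^*$ are generic for $\mathbb P,j(\mathbb P)$ and $j[G]\subseteq G^*$, then $j$ lifts to an elementary map $V_\zeta[G]\to V_{\zeta'}[G^*]$.
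- **(F4)** (Solovay) If $\kappa$ is supercompact, then $\theta^{<\kappa}=\theta$ whenever $\operatorname{cf}\theta\ge\kappa$, and $2^\delta=\delta^+$ for every singular strong limit $\delta>\kappa$.

### A maximality principle

Every $\Sigma_2$ statement is equivalent in ZFC to one of the form
$$\Phi(a):\qquad \exists\xi\ \big(a\in V_\xi\text{ and }V_\xi\models\psi(a)\big),$$
and every statement of this form is $\Sigma_2$. Consider the following principle.

> $\mathsf{Max}$: If $\Phi(a)$ is $\Sigma_2$, and for arbitrarily large regular $\mu$ some $\mu$-directed closed poset forces $\Phi(a)$, then $\Phi(a)$ is true.

This is a version, for closed forcing and with parameters, of Woodin's $\Sigma_2$-potentialist principle (see [G3]). Compare also the maximality principles of [H2, F].

**Lemma 2.1.** *$\mathsf{Max}$ holds if and only if there is a proper class of indestructibly $\Sigma_2$-correct cardinals.*

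*Proof.* Suppose there is such a class, and let $\Phi(a)$ be forceable as in $\mathsf{Max}$. Take an indestructibly $\Sigma_2$-correct $\lambda$ with $a\in V_\lambda$. Since $\Phi(a)$ holds in a $\lambda$-directed closed extension, it holds in $V_\lambda$, and hence in $V$.

Conversely, assume $\mathsf{Max}$. For each false $\Phi(a)$, let $\mu(\Phi,a)$ be the least regular $\mu$ such that no $\mu$-directed closed poset forces $\Phi(a)$. Passing to cones, no condition in such a poset forces it. There is a proper class of $\Sigma_2$-correct $\lambda$ such that $\mu(\Phi,a)<\lambda$ for all false $\Phi(a)$ with $a\in V_\lambda$.

Fix such a $\lambda$ and a $\lambda$-directed closed extension $V[H]$. Then $V[H]_\lambda=V_\lambda$ and $\lambda$ remains a beth fixed point. So $V_\lambda\prec_{\Sigma_1}V[H]$, and $\Sigma_2$ statements pass upward from $V_\lambda$ to $V[H]$. If $a\in V_\lambda$ and $\Phi(a)$ holds in $V[H]$, then it holds in $V$ by the choice of $\lambda$, and hence in $V_\lambda$. ∎

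**Lemma 2.2.** *Under $\mathsf{Max}$, the mantle of every set forcing extension of $V$ is $V$.*

*Proof.* Let $a\subseteq\delta$, and let $\alpha$ be an ordinal. Consider the statement that there is $\xi>\alpha$ such that, for all $i<\delta$, GCH holds at $\aleph_{\xi+i+1}$ exactly when $i\in a$. It is $\Sigma_2$. It can be forced by arbitrarily highly directed closed forcing: first force GCH on a long interval, then use an Easton product. So it is true.

This is Reitz's Continuum Coding Axiom, which implies $V=\mathbb M$ [R]. The mantle is invariant under set forcing [U1]. ∎

### Laver functions

Laver functions for extendible cardinals are due to Corazza [C]. We include a proof of the form we need.

**Lemma 2.3.** *If $\kappa$ is extendible, there is $\ell:\kappa\to V_\kappa$ such that for every set $x$ there is a $\kappa$-embedding $j:V_\zeta\to V_{\zeta'}$ with $x\in V_\zeta$ and $j(\ell)(\kappa)=x$.*

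*Proof.* Say that $f:\gamma\to V_\gamma$ *guesses* $x$ if some $\gamma$-embedding $j$ has $x$ in its domain and satisfies $j(f)(\gamma)=x$. This is a $\Sigma_2$ statement. Being a witness to it is absolute to any $V_\eta$, with $\eta$ inaccessible, that contains the witness.

Define $\ell$ recursively. If $\ell[\gamma]\subseteq V_\gamma$ and $V_\kappa$ satisfies that some set is not guessed by $\ell{\restriction}\gamma$, let $\ell(\gamma)$ be such a set of least rank. Otherwise let $\ell(\gamma)=\emptyset$.

Suppose $\ell$ does not guess $x$. Take a $\Sigma_2$-correct $\eta>\kappa$ with $x\in V_\eta$, and a $\kappa$-embedding $j$ with domain $V_\zeta$ for some $\zeta>\eta$. In $V_{j(\kappa)}$, the function $\ell=j(\ell){\restriction}\kappa$ does not guess $x$. Hence $y=j(\ell)(\kappa)$ has rank at most that of $x$, and $\ell$ does not guess $y$ in $V_{j(\kappa)}$.

But $j$ witnesses that $\ell$ guesses $y$. By $\Sigma_2$-correctness there is a witness in $V_\eta\subseteq V_{j(\kappa)}$, a contradiction. ∎

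## 3. Iterations that split as products

A *system* consists of a set $A$ of Mahlo cardinals, called *stages*, and names $\dot{\mathbb Q}_\gamma$ for $\gamma\in A$. It determines posets $\mathbb P_\alpha$ by the recursion below. For each stage $\gamma$ we require:

- **(S1)** $\mathbb P_\beta\in V_\gamma$ for all $\beta<\gamma$.
- **(S2)** $\dot{\mathbb Q}_\gamma$ is a $\mathbb P_\gamma$-name for a $\gamma$-directed closed poset.

Let $N_\gamma$ be the set of $\mathbb P_\gamma$-names $\tau$ such that $\Vdash\tau\in\dot{\mathbb Q}_\gamma$ and no name of smaller rank is forced to equal $\tau$. Every name for an element of $\dot{\mathbb Q}_\gamma$ is forced to equal a member of $N_\gamma$, and we make this replacement tacitly.

**Conditions.** A member of $\mathbb P_\alpha$ is a function $p$ such that:

- $\operatorname{dom}p\subseteq A\cap\alpha$, and $\operatorname{dom}p\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta$;
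- $p(\gamma)=(b^p_\gamma,\tau^p_\gamma)\in\gamma\times N_\gamma$ for each $\gamma\in\operatorname{dom}p$.

We call $b^p_\gamma$ the *cut point* at $\gamma$. For $\beta<\alpha$ put
$$\mathbb T_{\beta,\alpha}=\{p\in\mathbb P_\alpha: b^p_\gamma\ge\beta\text{ for all }\gamma\in\operatorname{dom}p\}.$$
Members of $\mathbb T_{\beta,\alpha}$ have domain contained in $(\beta,\alpha)$. If $\beta\le b<\alpha$, then $\mathbb T_{b,\alpha}\subseteq\mathbb T_{\beta,\alpha}$.

**Order.** For a stage $\gamma$ and a generic $G\subseteq\mathbb P_\gamma$, define a relation on the ground-model set $\gamma\times N_\gamma$ by
$$(b',\tau')\sqsubseteq_G(b,\tau)\iff b'\ge b\ \text{ and some }t\in G\cap\mathbb T_{b,\gamma}\text{ satisfies }t\Vdash_{\mathbb P_\gamma}\tau'\le\tau .$$
Let $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and, for every $\gamma\in\operatorname{dom}p$,
$$q{\restriction}\gamma\Vdash_{\mathbb P_\gamma} q(\gamma)\sqsubseteq_{\dot G}p(\gamma).$$
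Here the pairs $q(\gamma)$ and $p(\gamma)$ occur as check names.

Thus a strengthening of $\tau$ must be justified using only the part of the generic above its cut point. Two observations will be used often:

- If $(b',\tau')\sqsubseteq_G(b,\tau)$, then $(\tau')^G\le\tau^G$.
- If $b'\ge b$ and $\Vdash\tau'\le\tau$, then $(b',\tau')\sqsubseteq_G(b,\tau)$, with witness $t=\emptyset$.

**Lemma 3.1.** *For every $\alpha$:*

1. *$\le$ is a preorder on $\mathbb P_\alpha$, and $q\supseteq p$ implies $q\le p$. For $\gamma\le\alpha$, restriction to $\gamma$ is a projection onto $\mathbb P_\gamma$. The projection of a generic $G$ is $G\cap\mathbb P_\gamma$.*
2. *For $\beta<\alpha$, the map $(u,t)\mapsto u\cup t$ is an isomorphism of $\mathbb P_{\beta+1}\times\mathbb T_{\beta,\alpha}$ onto a dense subset of $\mathbb P_\alpha$.*

We first record a consequence of (2) that is used in the induction. If $G\subseteq\mathbb P_\alpha$ is generic, then $G\cap\mathbb T_{\beta,\alpha}$ is a generic filter on $\mathbb T_{\beta,\alpha}$. A *$\beta$-statement* is an assertion about this filter and ground-model parameters, evaluated in $V[G\cap\mathbb T_{\beta,\alpha}]$. The product lemma gives:

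> **(†)** A condition $u\cup t$ as in (2) forces a $\beta$-statement if and only if $t$ does. Every true $\beta$-statement is forced by a member of $G\cap\mathbb T_{\beta,\alpha}$.

The assertion $(b',\tau')\sqsubseteq_G(b,\tau)$ is a $\beta$-statement for every $\beta\le b$. Apart from $b'\ge b$, it says that $G$ meets a certain ground-model subset of $\mathbb T_{\beta,\gamma}$.

*Proof of Lemma 3.1.* We argue by induction on $\alpha$.

(1) Let $\gamma<\alpha$ be a stage. The relation $\sqsubseteq_G$ is reflexive. It is transitive because witnesses $t\in G\cap\mathbb T_{b,\gamma}$ and $t'\in G\cap\mathbb T_{b',\gamma}$, with $b'\ge b$, have a common extension in the filter $G\cap\mathbb T_{b,\gamma}$.

Reflexivity shows that $q\supseteq p$ implies $q\le p$. If $r\le q\le p$ and $\gamma\in\operatorname{dom}p$, then $r{\restriction}\gamma\le q{\restriction}\gamma$. So $r{\restriction}\gamma$ forces $r(\gamma)\sqsubseteq q(\gamma)\sqsubseteq p(\gamma)$. Hence $r\le p$.

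For any $\gamma\le\alpha$, if $u\le p{\restriction}\gamma$ in $\mathbb P_\gamma$, then $u\cup p{\restriction}[\gamma,\alpha)\le p$. So restriction is a projection. The last assertion follows from $p\le p{\restriction}\gamma$.

(2) Given $p$, replace $b^p_\gamma$ by $\max(b^p_\gamma,\beta)$ for each $\gamma>\beta$ in its domain. The result extends $p$ and has the form $u\cup t$. This proves density.

Now consider the clauses defining $u'\cup t'\le u\cup t$. Those at $\gamma\le\beta$ say that $u'\le u$. The clause at $\gamma\in\operatorname{dom}t$ says that $\gamma\in\operatorname{dom}t'$ and that $u'\cup(t'{\restriction}\gamma)$ forces the $\beta$-statement $t'(\gamma)\sqsubseteq t(\gamma)$. By (†) for $\mathbb P_\gamma$, we may omit $u'$. So these clauses say that $t'\le t$. ∎

**Lemma 3.2.** *If $\beta<\alpha$, $\nu$ is regular, and there is no stage in $(\beta,\nu)$, then $\mathbb T_{\beta,\alpha}$ is $\nu$-directed closed.*

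*Proof.* Let $D\subseteq\mathbb T_{\beta,\alpha}$ be directed with $|D|<\nu$, and put $d=\bigcup_{p\in D}\operatorname{dom}p$. All members of $d$ are at least $\nu$. So $d\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta$.

Fix $\gamma\in d$. Let $D_\gamma=\{p\in D:\gamma\in\operatorname{dom}p\}$ and $b_\gamma=\sup_{p\in D_\gamma}b^p_\gamma$. Then $\beta\le b_\gamma<\gamma$. Given a generic $G\subseteq\mathbb P_\gamma$, call $p\in D_\gamma$ *good* if
$$r'(\gamma)\sqsubseteq_G r(\gamma)\quad\text{whenever }r,r'\in D\text{ and }r'\le r\le p .$$
Since $r\le p$ implies $b^r_\gamma\ge b^p_\gamma$, the assertion that $p$ is good is a $b^p_\gamma$-statement.

The good conditions are downward closed in $D$, and $p\mapsto(\tau^p_\gamma)^G$ is order-preserving on them. Hence $\{(\tau^p_\gamma)^G:p\text{ is good}\}$ is empty or directed. It has size less than $\gamma$. Choose $\tau_\gamma\in N_\gamma$ that is forced by the trivial condition to be a lower bound for this set.

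Define $q\in\mathbb T_{\beta,\alpha}$ by $q(\gamma)=(b_\gamma,\tau_\gamma)$ for $\gamma\in d$. We show by induction on $\gamma\in d$ that $q{\restriction}\gamma$ forces $q(\gamma)\sqsubseteq p(\gamma)$ for every $p\in D_\gamma$.

The induction hypothesis gives $q{\restriction}\gamma\le r{\restriction}\gamma$ for all $r\in D$. So if $G$ contains $q{\restriction}\gamma$, every $p\in D_\gamma$ is good. By (†), some $t\in G\cap\mathbb T_{b^p_\gamma,\gamma}$ forces that $p$ is good. This $t$ forces $\tau_\gamma\le\tau^p_\gamma$, and so witnesses $q(\gamma)\sqsubseteq_G p(\gamma)$.

Thus $q$ is a lower bound for $D$. ∎

**Lemma 3.3.** *Let $\gamma$ be a stage.*

1. *$\mathbb P_\gamma\subseteq V_\gamma$, and $\mathbb P_\gamma$ is $\gamma$-cc.*
2. *The map $\pi(p)=(p{\restriction}\gamma,\tau^p_\gamma)$ is a projection from $\mathbb P_{\gamma+1}$ to $\mathbb P_\gamma*\dot{\mathbb Q}_\gamma$. Here $\tau^p_\gamma$ is read as $\dot 1$ if $\gamma\notin\operatorname{dom}p$.*
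3. *If $G\subseteq\mathbb P_{\gamma+1}$ is generic, every ${<}\gamma$-sequence of ordinals in $V[G]$ belongs to $V[G\cap\mathbb P_\gamma]$.*

*Proof.* (1) Conditions in $\mathbb P_\gamma$ have bounded domain, so (S1) gives the inclusion. Let $\langle p_\xi:\xi<\gamma\rangle$ be conditions. By Fodor's lemma and (S1), $p_\xi{\restriction}\xi$ is constant on a stationary set of inaccessibles. Choose $\xi<\eta$ in that set with $\operatorname{dom}p_\xi\subseteq\eta$. Then $p_\xi\cup p_\eta$ is a common extension.

(2) The map is order-preserving. Suppose $(u,\sigma)\le\pi(p)$. We may assume $\gamma\in\operatorname{dom}p$, by adding the entry $(0,\dot1)$ if necessary. Let $\sigma'$ name $\sigma$ if $\sigma\le\tau^p_\gamma$, and $\tau^p_\gamma$ otherwise. Then $\Vdash\sigma'\le\tau^p_\gamma$ and $u\Vdash\sigma'=\sigma$. So $u\cup\{(\gamma,(b^p_\gamma,\sigma'))\}$ extends $p$ and projects below $(u,\sigma)$.

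(3) Let the sequence have length $\beta<\gamma$, and let $\nu$ be the least stage above $\beta$. Then $|\mathbb P_{\beta+1}|<\nu$ and $\mathbb T_{\beta,\gamma+1}$ is $\nu$-directed closed. Apply Lemma 3.1(2) and (F2). ∎

## 4. Preserving extendibility

Fix an extendible $\kappa$, a function $\ell$ as in Lemma 2.3, and a supercompact $\kappa_0<\kappa$. For $\theta\ge\gamma$, let $\operatorname{Add}(\gamma,\theta)$ be the poset of partial functions from $\theta$ to $2$ of size less than $\gamma$.

We define two versions of a system below $\kappa$.

- In the *general version*, a $\mathbb P_\gamma$-name is *admissible at $\gamma$* if it names a $\gamma$-directed closed poset.
- In the *Cohen version*, it must also name $\operatorname{Add}(\gamma,\theta)$, as computed in the extension, for some ordinal $\theta\ge\gamma$.

In either version, recursively declare $\gamma\in(\kappa_0,\kappa)$ to be a stage if:

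- $\gamma$ is Mahlo, (S1) holds at $\gamma$, and $\ell[\gamma]\subseteq V_\gamma$;
- $\ell(\gamma)=(\dot{\mathbb Q},\mu)$, where $\dot{\mathbb Q}$ is admissible at $\gamma$ and $\mu$ is an ordinal.

In that case put $\dot{\mathbb Q}_\gamma=\dot{\mathbb Q}$.

Let $\mathbb P=\mathbb P_\kappa$. Since $\kappa$ is inaccessible and $\ell$ maps into $V_\kappa$, (S1) holds at $\kappa$ by induction. So for any $\dot{\mathbb Q}$ admissible at $\kappa$, we may add $\kappa$ as a last stage, with $\dot{\mathbb Q}_\kappa=\dot{\mathbb Q}$. Write $\mathbb R(\dot{\mathbb Q})$ for the resulting poset $\mathbb P_{\kappa+1}$.

The poset $\mathbb P$ does not depend on $\dot{\mathbb Q}$. It is $\kappa$-cc by Lemma 3.3(1), applied with a trivial last stage.

**Theorem 4.1.** *Assume $\mathsf{Max}$. In either version, if $\dot{\mathbb Q}$ is admissible at $\kappa$, then $\mathbb R=\mathbb R(\dot{\mathbb Q})$ forces that $\kappa$ is extendible.*

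*Proof.* Fix $\lambda>\kappa$. Let $\Phi$ be the following $\Sigma_2$ statement about the sets $\mathbb R,\kappa,\lambda$:

> There is an inaccessible $\eta$ with $\mathbb R,\lambda\in V_\eta$ such that $V_\eta\models$ "$\mathbb R$ forces $\operatorname{Ext}(\kappa,\lambda)$".

By (F1), $\Phi$ implies that $\mathbb R$ forces $\operatorname{Ext}(\kappa,\lambda)$. Let $\mu$ be any inaccessible with $\mathbb R,\dot{\mathbb Q},\lambda\in V_\mu$. By $\mathsf{Max}$, it suffices to force $\Phi$ with a $\mu$-directed closed poset.

*Step 1: factoring $j(\mathbb R)$.* Take a $\kappa$-embedding $j:V_\zeta\to V_{\zeta'}$ with $(\dot{\mathbb Q},\mu)\in V_\zeta$ and $j(\ell)(\kappa)=(\dot{\mathbb Q},\mu)$. Put $\kappa'=j(\kappa)$. The image of our system under $j$ is a system in $V_{\zeta'}$, and hence in $V$. Denote its posets by $\mathbb P^*_\alpha$ and $\mathbb T^*_{\beta,\alpha}$.

The two systems agree below $\kappa$, so $\mathbb P^*_\kappa=\mathbb P$. By the choice of $j$, the cardinal $\kappa$ is a stage of the image system, with name $\dot{\mathbb Q}$. Therefore $\mathbb P^*_{\kappa+1}=\mathbb R$.

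Any stage $\gamma\in(\kappa,\kappa')$ has $j(\ell)(\kappa)\in V_\gamma$, so $\gamma>\mu$. Also $\kappa'>\mu$. By Lemmas 3.1 and 3.2, the poset
$$\mathbb T=\mathbb T^*_{\kappa,\kappa'+1}$$
is $\mu$-directed closed, and $\mathbb R\times\mathbb T$ embeds densely in $j(\mathbb R)=\mathbb P^*_{\kappa'+1}$ by taking unions.

*Step 2: a master condition in $\mathbb T$.* For a generic $K\subseteq\mathbb P^*_{\kappa'}=j(\mathbb P)$, consider
$$X=\{j(\tau^p_\kappa)^K: p\in K\cap\mathbb R,\ \kappa\in\operatorname{dom}p\}\subseteq j(\dot{\mathbb Q})^K .$$
This set belongs to $V[K]$ and has size less than $\kappa'$.

If $q\le p$ in $\mathbb R$ and $\kappa\in\operatorname{dom}p$, then $q{\restriction}\kappa\Vdash_{\mathbb P}\tau^q_\kappa\le\tau^p_\kappa$. Since $j$ fixes $q{\restriction}\kappa$, the same condition forces $j(\tau^q_\kappa)\le j(\tau^p_\kappa)$ in $j(\mathbb P)$. As $K\cap\mathbb R$ is a filter, $X$ is directed.

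Let $\sigma$ be forced by the trivial condition to be a lower bound for $X$, and put
$$t^*=\{(\kappa',(\kappa,\sigma))\}\in\mathbb T .$$
We claim that
$$p\cup t^*\le j(p)\qquad\text{for every }p\in\mathbb R. \tag{$*$}$$

If $\kappa\notin\operatorname{dom}p$, then $j(p)=p$ and this is clear. Otherwise let $p(\kappa)=(b,\tau)$. Since $b<\kappa$,
$$j(p)=p{\restriction}\kappa\ \cup\ \{(\kappa',(b,j(\tau)))\}.$$
The one-point condition $t=\{(\kappa,(b,\tau))\}$ belongs to $\mathbb R$. So it forces $\sigma\le j(\tau)$, by the definition of $\sigma$. It also belongs to $\mathbb T^*_{b,\kappa'}$, and $p\le t$. Therefore $p=(p\cup t^*){\restriction}\kappa'$ forces $(\kappa,\sigma)\sqsubseteq(b,j(\tau))$. This proves $(*)$.

*Step 3: $t^*$ forces $\Phi$.* Let $H\subseteq\mathbb T$ be generic with $t^*\in H$. Let $G\subseteq\mathbb R$ be any generic over $V[H]$. Then $G\times H$ generates a generic $G^*\subseteq j(\mathbb R)$, and $(*)$ gives $j[G]\subseteq G^*$. So in $V[H][G]$ the embedding lifts to
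$$j:V[G]_\zeta\to V[H][G]_{\zeta'} .$$

Since $V[H]_\mu=V_\mu$ and $\mathbb R,\lambda\in V_\mu$, (F1) gives $V[H][G]_\lambda=V[G]_\lambda$. The restriction of the lift to this rank therefore witnesses $\operatorname{Ext}(\kappa,\lambda)$ in $V[H][G]_{\zeta'}$. The cardinal $\zeta'$ is inaccessible in $V[H]$, and $G$ was arbitrary. So $\zeta'$ witnesses $\Phi$ in $V[H]$.

Thus the cone of $\mathbb T$ below $t^*$ is $\mu$-directed closed and forces $\Phi$. ∎

## 5. Proofs of Theorems A and B

By Lemma 2.1, $\mathsf{Max}$ holds under the hypothesis of these theorems.

### Proof of Theorem B

Use the general version.

(1) If $\dot{\mathbb Q}$ names the one-point poset, then $\sqsubseteq$ at stage $\kappa$ only compares cut points. So a dense subset of $\mathbb R(\dot{\mathbb Q})$ is the product of $\mathbb P$ with a linear preorder. Hence $\mathbb R(\dot{\mathbb Q})$ is forcing equivalent to $\mathbb P$, and Theorem 4.1 applies.

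(2) Let $H$ be generic over $V[G_0]$ for a $\kappa$-directed closed poset $\mathbb Q$. Choose an admissible name $\dot{\mathbb Q}$ for it. By Lemma 3.3(2), further set forcing produces a generic $G\subseteq\mathbb R(\dot{\mathbb Q})$ that projects to $G_0*H$. By Theorem 4.1, $\kappa$ is extendible in $V[G]$. By Lemma 3.3(3), $V[G]$ has the same ${<}\kappa$-sequences of ordinals as $V[G_0]$.

Suppose now that $\mathbb Q$ is only strategically ${<}\kappa$-closed. Fix a winning strategy. Consider the partial plays of length less than $\kappa$ that follow the strategy and end with one of its moves. Order them by extension, with the empty play on top. Directed subsets are chains, so this poset is $\kappa$-directed closed. The last-move map is a projection to $\mathbb Q$. So the previous case applies after further set forcing. ∎

### Chain conditions

**Lemma 5.1.** *Let $\gamma$ be a stage of a system.*

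1. *If $\dot{\mathbb Q}_\gamma$ names $\operatorname{Add}(\gamma,\theta)$, then $\mathbb P_{\gamma+1}$ is $\gamma^+$-cc. Up to equivalence of conditions, it has size at most $|\theta|^{<\gamma}$.*
2. *If $\dot{\mathbb Q}_\gamma$ names $\operatorname{Col}(\gamma,{<}\lambda)$, with $\lambda>\gamma$ inaccessible, then $\mathbb P_{\gamma+1}$ is $\lambda$-cc.*

*Proof.* Let $\chi$ be $\gamma^+$ in case (1) and $\lambda$ in case (2). In both cases there is a ground-model family $\langle Y_i:i\in I\rangle$ such that $\dot{\mathbb Q}_\gamma$ names the poset of partial functions $f$ on $I$, of size less than $\gamma$, with $f(i)\in Y_i$. In (1), $Y_i=2$. In (2), $|Y_i|<\lambda$.

Since $\mathbb P_\gamma$ is $\gamma$-cc, each $\tau\in N_\gamma$ has a *support*: a ground-model set $d\subseteq I$ with $|d|<\gamma$ and $\Vdash\operatorname{dom}\tau\subseteq d$. Up to forced equality, $\tau$ is determined by the Boolean values of "$\tau(i)=y$" for $i\in d$ and $y\in Y_i$. The Boolean completion of $\mathbb P_\gamma$ has size at most $\gamma$. So, up to forced equality, fewer than $\chi$ names have any given support. This gives the size bound in (1).

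Now take $\chi$ many conditions. We may assume that they all have $\gamma$ in their domain, the same restriction $u$ to $\gamma$, and the same cut point $b$ at $\gamma$. Since $\rho^{<\gamma}<\chi$ for all $\rho<\chi$, we may also assume that the supports of their last names form a $\Delta$-system.

By the counting above, two of these names, $\tau$ and $\tau'$, are forced to have the same restriction to the root. Let $\sigma$ name their union. Then $u\cup\{(\gamma,(b,\sigma))\}$ extends both conditions. ∎

### Proof of Theorem A

For (2), use the general version, with $\dot{\mathbb Q}$ naming $\operatorname{Col}(\kappa,{<}\lambda)$. The poset $\mathbb R(\dot{\mathbb Q})$ preserves extendibility by Theorem 4.1. It collapses every cardinal in $(\kappa,\lambda)$ by Lemma 3.3(2), and it preserves $\lambda$ by Lemma 5.1.

For (1), use the Cohen version, with $\dot{\mathbb Q}$ naming $\operatorname{Add}(\kappa,\theta)$. Let $G\subseteq\mathbb R=\mathbb R(\dot{\mathbb Q})$ be generic. Then $\kappa$ is extendible in $V[G]$. By Lemma 5.1 and (F4), $\mathbb R$ is $\kappa^+$-cc and, after identifying equivalent conditions, has size at most $\theta$. It adds $\theta$ many subsets of $\kappa$ by Lemma 3.3(2). If $\theta^\kappa=\theta$, counting nice names gives $2^\kappa=\theta$ in $V[G]$.

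*Cofinalities are preserved.* Let $\rho$ be an infinite regular cardinal. It suffices to show that every $\rho$-sequence of ordinals in $V[G]$ lies in a $\rho^+$-cc extension of $V$. For then no such sequence is cofinal in a regular cardinal of $V$ above $\rho$.

This is clear for $\rho\ge\kappa$. For $\rho<\kappa$, the poset $\mathbb T_{\rho,\kappa+1}$ is $\rho^+$-directed closed. So by (F2) we need only check that $\mathbb P_{\rho+1}$ is $\rho^+$-cc. There are three cases.

- If there are no stages $\le\rho$, the poset is trivial.
- If there is a largest stage $\gamma\le\rho$, apply Lemma 5.1(1).
- Otherwise the supremum $\delta$ of these stages is a limit of inaccessibles above $\kappa_0$, and $\mathbb P_{\rho+1}=\mathbb P_\delta$. If $\delta$ is regular, then $\mathbb P_\delta\subseteq V_\delta$ has size at most $\delta\le\rho$. If $\delta$ is singular, its conditions are subsets of $V_\delta$, so (F4) gives $|\mathbb P_\delta|\le2^\delta=\delta^+\le\rho$.

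*The extension is not $\kappa$-cc.* The model $V[G]$ contains a Cohen subset of $\kappa$ over $V[G\cap\mathbb P]$. Its increasing enumeration is not bounded pointwise by any function $\kappa\to\kappa$ in $V$. No $\kappa$-cc forcing adds such a function.

*No smaller poset gives the extension.* We first prove the following claim.

> If $X\subseteq\mathbb R$ and $|X|<\theta$, then there are densely many $r'\in\mathbb R$ such that no member of $X$ forces $r'\in\dot G$.

Fix $r\in\mathbb R$. By extending conditions, we may assume that $r$ and all members of $X$ have $\kappa$ in their domain. Choose supports for their last names. Fewer than $\theta$ sets of size less than $\kappa$ cannot cover $\theta$, so some $i<\theta$ lies outside all these supports.

For $p\in X\cup\{r\}$ and $k<2$, let $p^k\le p$ result from replacing $\tau^p_\kappa$ by a name for $\tau^p_\kappa\cup\{(i,k)\}$. Then $r'=r^0$ is incompatible with $p^1$ for every $p\in X$. This proves the claim.

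Now suppose $V[G]=V[K]$, where $K$ is generic for a poset $\mathbb S\in V$ of size less than $\theta$. Let $\Gamma$ be an $\mathbb S$-name with $\Gamma^K=G$. In $V$, for $s\in\mathbb S$ put
$$F_s=\{p\in\mathbb R:s\Vdash p\in\Gamma\}.$$
Whenever possible, choose $p_s\in\mathbb R$ forcing $F_s\subseteq\dot G$. By the claim, there is $r'\in G$ that no $p_s$ forces into $\dot G$.

Choose $s\in K$ with $r'\in F_s$. Since $F_s\subseteq G$, some condition forces $F_s\subseteq\dot G$. So $p_s$ is defined and forces $r'\in\dot G$, a contradiction. In particular, $\mathbb R$ has size exactly $\theta$. ∎

## 6. Proof of Theorem C

By Lemma 2.1 it suffices to force $\mathsf{Max}$ while preserving extendibility. The forcing is a variant of Goldberg's lottery iteration [G1]. The new point is to treat $\operatorname{Ext}(\kappa,\lambda)$ as one more $\Sigma_2$ statement that the lottery makes true. The use of an extendibility embedding to restore a statement by further forcing is in the spirit of [T].

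### The iteration

Since there is an extendible cardinal, there is a proper class of inaccessibles. We define an ordinary Easton-support iteration $\langle\mathbb S_\alpha:\alpha\in\mathrm{Ord}\rangle$. It is nontrivial only at *active* cardinals, and its conditions are functions on sets of active cardinals. Each active $\mu$ is assigned an ordinal $\rho_\mu>\mu$. We always use all names of least rank, so the recursion involves no choices.

A cardinal $\mu$ is *active* if it is inaccessible and both $\mathbb S_\mu$ and $\langle\rho_\nu:\nu<\mu\text{ active}\rangle$ belong to $V_\mu$.

A *request* at an active $\mu$ is a triple $(s,\dot a,\psi)$, where $s\in\mathbb S_\mu$, $\dot a\in V_\mu$ is an $\mathbb S_\mu$-name, and $\psi$ is a formula. A *solution* to it is a triple $(s',\dot{\mathbb T},\xi)$ such that $s'\le s$ in $\mathbb S_\mu$ and
$$s'\Vdash\text{“}\dot{\mathbb T}\text{ is }\mu\text{-directed closed and forces that }\dot a\in V_\xi\text{ and }V_\xi\models\psi(\dot a)\text{”}.$$
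Let $\rho_\mu$ be the least $\rho>\mu$ such that every request at $\mu$ that has a solution has one in $V_\rho$.

At $\mu$, force with the lottery sum of all $\mu$-directed closed posets of rank less than $\rho_\mu$ in the $\mathbb S_\mu$-extension. This is their disjoint union with a new top element, and it is $\mu$-directed closed.

The active cardinals form a proper class. Let $\mathbb S$ be the direct limit of the iteration, let $K\subseteq\mathbb S$ be generic, and put $K_\alpha=K\cap\mathbb S_\alpha$.

We use the standard factor and closure lemmas for Easton iterations [J, Chapter 21]. Suppose $\delta$ is active, or $\delta$ is Mahlo and $\mathbb S_\beta\in V_\delta$ for all $\beta<\delta$. Then for $\alpha>\delta$ we have $\mathbb S_\alpha\simeq\mathbb S_\delta*\dot{\mathbb S}_{\delta,\alpha}$, with the second factor forced to be $\delta$-directed closed.

So $\mathbb S$ is a progressively closed iteration. It therefore satisfies the forcing theorem and preserves ZFC [R]. Every active $\mu$ remains inaccessible, and $V[K]_\mu=V[K_\mu]_\mu$.

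**Lemma 6.1.** *Let $a\in V[K]$ and let $\Phi(a)$ be $\Sigma_2$. Suppose that for arbitrarily large active $\mu$, the model $V[K_\mu]$ has a $\mu$-directed closed poset forcing $\Phi(a)$. Then $V[K]\models\Phi(a)$.*

*Proof.* Write $\Phi$ in terms of a formula $\psi$ as in Section 2. Suppose $s\in K$ forces $\neg\Phi(\dot a)$, where $\dot a$ names $a$. Take $\mu$ as in the hypothesis, so large that $(s,\dot a,\psi)$ is a request at $\mu$. Passing to a cone that decides the witness $\xi$, we see that this request has a solution. Hence it has a solution $(s',\dot{\mathbb T},\xi)\in V_{\rho_\mu}$.

Extend $s'$ at stage $\mu$ by choosing the summand $\dot{\mathbb T}$. The resulting condition forces $V_\xi\models\psi(\dot a)$ after stage $\mu$. The next active cardinal exceeds $\rho_\mu>\xi$, so the rest of the iteration does not change $V_\xi$. Thus an extension of $s$ forces $\Phi(\dot a)$, a contradiction. ∎

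### $\mathsf{Max}$ holds in $V[K]$

Suppose that over $V[K]$, the statement $\Phi(a)$ can be forced by arbitrarily highly directed closed posets. Let $\mu$ be active with $a\in V[K_\mu]$. In $V[K]$, choose $\xi$ and a $\mu$-directed closed $\mathbb T$ forcing that $\xi$ witnesses $\Phi(a)$.

Take an active $\nu>\mu$ with $\mathbb T,a,\xi\in V[K]_\nu$. Since $V[K]_\nu=V[K_\nu]_\nu$, the poset $\mathbb T$ has the same properties in $V[K_\nu]$. So in $V[K_\mu]$, some cone of $\mathbb S_{\mu,\nu}*\dot{\mathbb T}$ is $\mu$-directed closed and forces $\Phi(a)$. Lemma 6.1 now gives $V[K]\models\Phi(a)$.

### Extendible cardinals are preserved

We first note an absoluteness property of the recursion.

> **(‡)** If $\mu$ is active and $\eta>\rho_\mu$ is inaccessible, the recursion carried out in $V_\eta$ agrees with the true recursion through stage $\mu$.

This follows by induction. Being a solution is absolute to $V_\eta$, by (F1). Every solvable request at an active $\nu\le\mu$ has a solution in $V_{\rho_\nu}\subseteq V_\eta$. So $V_\eta$ computes $\rho_\nu$ and the lottery at $\nu$ correctly.

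Let $\kappa$ be extendible in $V$, and let $\mu<\kappa$ be active. Solvability of a request is $\Sigma_2$, so every solvable request at $\mu$ has a solution in $V_\kappa$. There are only $\mu$ requests, so $\rho_\mu<\kappa$. Since $\kappa$ is an inaccessible limit of inaccessibles, it follows that $\mathbb S_\beta\in V_\kappa$ for all $\beta<\kappa$ and that the active cardinals are unbounded in $\kappa$. By (‡), $\mathbb S_\kappa$ is the iteration as defined in $V_\kappa$.

Fix $\lambda>\kappa$ and any active $\mu>\lambda$. Take a $\kappa$-embedding $j:V_\zeta\to V_{\zeta'}$ with $\zeta>\rho_\mu$. Then $j(\mathbb S_\kappa)$ is the iteration as defined in $V_{j(\kappa)}$. By (‡) and the factor lemma,
$$j(\mathbb S_\kappa)\simeq\mathbb S_\mu*\dot{\mathbb N},\qquad \mathbb S_\mu\simeq\mathbb S_\kappa*\dot{\mathbb E},$$
where $\dot{\mathbb N}$ is forced to be $\mu$-directed closed and $\dot{\mathbb E}$ is forced to be $\kappa$-directed closed. Write $K_\mu=K_\kappa*e$.

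Force with $\mathbb N$ over $V[K_\mu]$, obtaining a generic $n$. Since $j$ fixes every condition in $\mathbb S_\kappa$, it lifts to
$$j:V_\zeta[K_\kappa]\to V_{\zeta'}[K_\mu*n].$$
The set $j[e]$ belongs to $V[K_\mu*n]$. It is a directed subset of $j(\mathbb E)$ of size less than $j(\kappa)$, so it has a lower bound $m$. Force with $j(\mathbb E)$ below $m$, obtaining $e'$. Then $j$ lifts again, to
$$j:V[K_\mu]_\zeta\to V[K_\mu][n*e']_{\zeta'} .$$

The forcing that adds $n*e'$ is $\mu$-directed closed in $V[K_\mu]$, so it does not change $V[K_\mu]_\lambda$. Restricting $j$ to that rank shows that it forces $\operatorname{Ext}(\kappa,\lambda)$.

Since $\mu$ was arbitrary, Lemma 6.1 gives $\operatorname{Ext}(\kappa,\lambda)$ in $V[K]$. So $\kappa$ is extendible in $V[K]$. ∎

## 7. Proof of Theorem D

We use three known results.

- **(a)** If $\kappa$ is extendible, $\mathbb M$ is the intersection of the $\kappa$-grounds [U2, Theorem 1.3].
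- **(b)** If $\delta$ is a strong limit cardinal and $\gamma<\delta$, some $\delta$-ground is contained in every $\gamma$-ground. This comes from the proof of [U1, Proposition 5.1]; see "local set-directedness of grounds" in [S, §2].
- **(c)** Suppose $\kappa$ is measurable, $W_0$ is a $\kappa$-ground, and $U$ is a $\kappa$-complete ultrafilter on $\kappa$. Then $U\cap W_0\in W_0$, and the ultrapower embedding by $U$ lifts the ultrapower embedding of $W_0$ by $U\cap W_0$ [LS].

Let $i:V\to N$ be the ultrapower by a normal measure $U$ on $\kappa$. For each $\kappa$-ground $W_0$, (c) shows that $\operatorname{Ult}(W_0,U\cap W_0)$ is a $\kappa$-ground of $N$ contained in $W_0$. It also shows that $i{\restriction}\alpha\in W_0$ for every ordinal $\alpha$.

By (b) in $N$, there is an $i(\kappa)$-ground $N'$ of $N$ contained in every $\kappa$-ground of $N$. So (a) gives
$$N'\subseteq\mathbb M\subseteq W,\qquad i{\restriction}\alpha\in W\ \text{ for every ordinal }\alpha .$$
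Write $N=N'[g]$, where $g$ is generic for a poset whose underlying set is an ordinal $\eta<i(\kappa)$. In $V$ we have $|\eta|\le2^\kappa$.

*Generation.* Let $x$ be a set of ordinals. Then $i(x)=\sigma^g$ for some name $\sigma\in N'\subseteq W$, and $x=\{\xi:i(\xi)\in\sigma^g\}$. Hence every inner model of ZFC that includes $W$ and contains $g$ is equal to $V$.

*Covering.* Let $f:\alpha\to\beta$ be a function between ordinals. There is $F\in N'$ such that $i(f)(\xi)\in F(\xi)$ and $|F(\xi)|^{N'}<i(\kappa)$ for all $\xi<i(\alpha)$. For $\xi<\alpha$ put
$$F^*(\xi)=\{\nu<\beta:i(\nu)\in F(i(\xi))\}.$$
Then $F^*\in W$ and $f(\xi)\in F^*(\xi)$.

In the ultrapower, $F(i(\xi))$ is represented by a sequence $\langle X_\delta:\delta<\kappa\rangle$ of sets of size less than $\kappa$. By Łoś's theorem, $F^*(\xi)\subseteq\bigcup_{\delta<\kappa}X_\delta$. So $|F^*(\xi)|\le\kappa$ in $V$.

*The chain condition.* Write $V=W[G]$, where $G$ is a generic ultrafilter on a complete Boolean algebra $\mathbb B$ of $W$. Apply the covering property, using well-orderings in $W$, to the function that sends each maximal antichain $C\in W$ of $\mathbb B$ to the member of $C\cap G$. We obtain a map $C\mapsto C^*\subseteq C$ in $W$ such that $C^*$ meets $G$ and $|C^*|^V\le\kappa$.

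By genericity, $b=\bigwedge_C\bigvee C^*$ belongs to $G$. Any antichain below $b$ in $W$ extends to a maximal antichain $C$, and is then contained in $C^*$. So after restricting to $b$, we may assume that $\mathbb B$ is $(\kappa^+)^V$-cc in $W$.

*The size.* Let $\dot g\in W$ be a $\mathbb B$-name for $g$. In $W$, let $\mathbb B_0$ be the complete subalgebra generated by the Boolean values of "$\xi\in\dot g$" for $\xi<\eta$. Then $g\in W[G\cap\mathbb B_0]$, so $W[G\cap\mathbb B_0]=V$.

By the chain condition, every join in $\mathbb B$ is the join of a subfamily in $W$ that has size at most $\kappa$ in $V$. So $\mathbb B_0$ is obtained from at most $2^\kappa$ generators by closing under complements and such joins, in $(\kappa^+)^V$ steps. Its size in $V$ is therefore at most $(2^\kappa)^\kappa=2^\kappa$. ∎
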